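\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf u}
\newcommand{\vm}{\mathbf m}
\newcommand{\vq}{\mathbf q}
\newcommand{\G}{\mathbf G}
\newcommand{\B}{\mathbf B}
\newcommand{\Y}{\mathbf Y}
\newcommand{\Z}{\mathbf Z}
\newcommand{\M}{\mathbb M}
\newcommand{\I}{\mathbb I}
\newcommand{\St}{\mathbb S}
\newcommand{\Rey}{\mathfrak R}
\newcommand{\R}{\mathbb R}
\newcommand{\TN}{\mathbb T^N}
\newcommand{\D}{\mathrm d}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\dW}{\,\mathrm dW}
\newcommand{\ep}{\varepsilon}
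\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\title{On global ill-posedness of the compressible Euler system\\ with nonlinear stochastic forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the barotropic Euler system on the torus of dimension $N\ge2$, driven by an It\^o noise whose coefficient is a Lipschitz function of the density and the momentum. On any prescribed stochastic basis, each regular initial datum gives rise to a continuum of adapted weak solutions that exist for all times and have mutually singular laws. Suppose, in addition, that the pressure is convex and increasing and that the noise coefficient is a multiple of the momentum plus a term bounded by the density. Then the solutions can be made to satisfy the local energy equality, after an arbitrarily small uniform perturbation of the initial velocity. All adiabatic exponents $\gamma\ge1$ are covered, which extends the known range even in the absence of noise.
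\end{abstract}

\section{Introduction}

Smooth flows of a compressible inviscid fluid may break down, so a description on long time intervals has to rely on weak solutions. Since the work of De Lellis and Sz\'ekelyhidi \cite{DS09,DS10} on convex integration, it is known that in several space dimensions such solutions are not determined by their initial data, even if an energy inequality is imposed. One may ask whether a random force changes this picture. We consider the system
\begin{align}
\D\vr+\Div\vm\dt&=0,\label{i1}\\
\D\vm+\Div\big(\vm\otimes\vu+p(\vr)\I\big)\dt&=\G(x,\vr,\vm)\dW,\label{i2}\\
\vr(0)=\vr_0,\qquad \vm(0)&=\vm_0=\vr_0\vu_0\label{i3}
\end{align}
for the density $\vr$ and the momentum $\vm=\vr\vu$ on $\TN=(\R/\mathbb Z)^N$, $N\ge2$. By It\^o's formula, smooth solutions obey the local energy equality
\begin{equation}\label{i4}
\D E+\Div\big((E+p(\vr))\vu\big)\dt=\vu\cdot\G\dW+\frac{|\G|^2}{2\vr}\dt,
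\end{equation}
where
\[
E=E(\vr,\vm)=\frac{|\vm|^2}{2\vr}+P(\vr),\qquad P(\vr)=\vr\int_1^\vr\frac{p(z)}{z^2}\,\D z.
\]

Breit, Feireisl and Hofmanov\'a \cite{BFH} proved, for $N=2,3$ and data of class $C^3$, that \eqref{i1}--\eqref{i3} has infinitely many weak solutions adapted to a given filtration. Their theorem has three limitations. The solutions exist only up to a stopping time. The coefficient must be $\vr\,\mathbf g(x)$ or $\vm$, so that a change of variables removes the stochastic integral. Finally, no energy inequality is obtained, and this is left there as an open question.

Chiodaroli, Feireisl and Flandoli \cite{CFF} subsequently constructed global admissible solutions of the full Euler system with a linear Stratonovich noise. Their initial density and temperature are piecewise constant, and the initial momentum is produced by the construction. More is known for incompressible fluids. Hofmanov\'a, Zhu and Zhu proved non-uniqueness in law for the Euler equations with additive noise \cite{HZZ1} and for the Navier--Stokes equations with several types of noise, including a nonlinear one of cylindrical type \cite{HZZ3}. In \cite{HZZ2} they obtained global adapted solutions by concatenation at stopping times, a device we also use. Pappalettera and Triggiano \cite{PT} found H\"older continuous Euler flows with additive noise that satisfy the local energy inequality up to a stopping time.

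For the deterministic barotropic system, density of the data admitting infinitely many solutions was proved by Chen, Vasseur and Yu \cite{CVY} under the total energy inequality, and by Chiodaroli and Feireisl \cite{CF} under the local one for short times. The strongest result known to us is due to Boutros and Markfelder \cite{BM}. It gives a dense set of data in $L^s$, $s<\infty$, with infinitely many global solutions satisfying the local energy inequality. It requires $p=a\vr^\gamma$ with $1<\gamma\le1+2/N$.

Our aim is to remove the three limitations of \cite{BFH}. Theorem \ref{T1} gives global adapted solutions, with mutually singular laws, for a general Lipschitz coefficient $\G$. Theorem \ref{T2} adds the equality \eqref{i4} for a dense set of data and for a class of nonlinear coefficients containing both examples of \cite{BFH}. For $\G=0$ it extends the density theorem of \cite{BM} to all $\gamma\ge1$.

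We do not transform the noise away. A subsolution is a distribution of the mass among finitely many velocities that satisfies the averaged It\^o equations exactly. Oscillations exchange mass between two velocities. They leave the averaged noise coefficient almost unchanged in a weak norm, and a stochastic convolution turns the remaining error into a uniformly small correction. Each such step fails with a small probability, at a stopping time. We show that a subsolution can be continued past any stopping time, and the Borel--Cantelli lemma leaves only finitely many failures.

Several ingredients have deterministic predecessors. Solutions with finitely many states were constructed by Luo, Xie and Xin \cite{LXX}, see also Abbatiello and Feireisl \cite{AF}. The energy flux is treated as an unknown in \cite{GK,Ma}, and subsolutions are obtained by smoothing generalized solutions in \cite{CVY,BM}. The idea of restarting a flow in order to discard its energy defect comes from the theory of dissipative solutions, see Feireisl, J\"ungel and Luk\'a\v cov\'a-Medvid'ov\'a \cite{FJL}. Here it is what removes the restriction on $\gamma$.

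The results are stated in Section \ref{M}. Section \ref{A} introduces the relaxed system and the correction procedure. Global subsolutions are constructed in Section \ref{S}. Section \ref{C} contains the oscillatory lemma, and Section \ref{F} completes the proofs.

\section{Problem formulation and main results}\label{M}

We fix a stochastic basis $(\Omega,\mathfrak F,(\mathfrak F_t)_{t\ge0},\mathbb P)$ satisfying the usual conditions and a sequence $W=(W_k)$ of independent $(\mathfrak F_t)$-Wiener processes. We write $\G\dW=\sum_k\G_k\dW_k$ and $\av{f}=\int_{\TN}f\,\D x$, and we usually omit the argument $x$ of $\G$. The basic hypothesis is
\begin{equation}\label{H1}
\begin{gathered}
p\in C^2(0,\infty),\qquad \G\in C\big(\TN\times[0,\infty)\times\R^N;\ell^2(\R^N)\big),\qquad \G(x,0,0)=0,\\
|\G(x,\vr,\vm)-\G(x,\vr',\vm')|\le C_G\big(|\vr-\vr'|+|\vm-\vm'|\big).
\end{gathered}
\end{equation}
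For the energy equality we also assume
\begin{equation}\label{H2}
\begin{gathered}
p\ \text{is convex},\qquad p'>0,\qquad p(0+)=0,\\
\G_k=\alpha_k\vm+\B_k(x,\vr,\vm),\qquad \alpha\in\ell^2,\qquad |\B|\le C_G\,\vr .
\end{gathered}
\end{equation}
Both hypotheses hold, for example, if $p=a\vr^\gamma$ with $a>0$, $\gamma\ge1$, and
\[
\G_k=\alpha_k\vm+\vr\,\mathbf g_k(x)+\sigma_k(x)\frac{\vr\vu}{\sqrt{1+|\vu|^2}},
\]
where $(\mathbf g_k)$ and $(\sigma_k)$ are continuous functions with values in $\ell^2$.

\begin{Definition}\label{D1}
An adapted process $[\vr,\vm=\vr\vu]$ is a \emph{global weak solution} of \eqref{i1}--\eqref{i3} if the following holds a.s.:
\begin{enumerate}[i)]
\item $\vr\in C([0,\infty);C^1(\TN))$ and $\vr>0$;
\item $\vm\in C_{\rm weak}([0,T];L^2(\TN))\cap L^\infty((0,T)\times\TN)$ for all $T>0$;
\item for all $t\ge0$ and all smooth $\phi=\phi(x)$, $\varphi=\varphi(x)$,
\begin{align*}
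\av{\vr(t)\phi}&=\av{\vr_0\phi}+\int_0^t\av{\vm\cdot\nabla\phi}\D s,\\
\av{\vm(t)\cdot\varphi}&=\av{\vm_0\cdot\varphi}+\int_0^t\av{(\vm\otimes\vu+p(\vr)\I):\nabla\varphi}\D s+\int_0^t\av{\G(\vr,\vm)\cdot\varphi}\D W.
\end{align*}
\end{enumerate}
It satisfies the \emph{local energy equality with initial energy $E_0$} if a.s., for all $t>0$ and all smooth $\phi$,
\[
\av{E(t)\phi}=\av{E_0\phi}+\int_0^t\av{(E+p(\vr))\vu\cdot\nabla\phi+\frac{|\G|^2}{2\vr}\phi}\D s+\int_0^t\av{\vu\cdot\G\,\phi}\D W.
\]
\end{Definition}

All equations below are understood in this weak sense.

\begin{Theorem}\label{T1}
Let $N\ge2$ and assume \eqref{H1}. Let $\vr_0\in C^2(\TN)$, $\vr_0>0$, and $\vu_0\in C^1(\TN;\R^N)$ be $\mathfrak F_0$-measurable. Then \eqref{i1}--\eqref{i3} has a family of global weak solutions, of the cardinality of the continuum, with the following properties:
\begin{enumerate}[a)]
\item for every $T>0$, the laws of their velocities on $L^2((0,T)\times\TN)$ are mutually singular;
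\item a.s., $\vu\in C((0,\infty);L^s(\TN))$ for all $s<\infty$, and $\vu$ takes only finitely many values in $[T_1,T_2]\times\TN$ whenever $0<T_1<T_2<\infty$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{T2}
In addition to the hypotheses of Theorem \ref{T1}, assume \eqref{H2}, and let $\ep>0$.
\begin{enumerate}[i)]
\item The solutions in Theorem \ref{T1} can be chosen to satisfy the local energy equality with a common initial energy $E_0$ such that $0\le E_0-E(\vr_0,\vm_0)\le\ep\vr_0$.
\item If $\vr_0,\vu_0$ are deterministic, there is a deterministic $\tilde\vu_0$ with $\|\tilde\vu_0-\vu_0\|_{L^\infty}\le\ep$ such that the conclusion of Theorem \ref{T1} holds for the data $\vr_0,\tilde\vu_0$. Moreover, these solutions satisfy the local energy equality with $E_0=E(\vr_0,\vr_0\tilde\vu_0)$, and a.s. $\vu\in C([0,\infty);L^s(\TN))$ for all $s<\infty$.
\end{enumerate}
\end{Theorem}

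\begin{Remark}
Theorem \ref{T1} contains the main theorem of \cite{BFH}. The data $[\vr_0,\vr_0\tilde\vu_0]$ in Theorem \ref{T2} ii) are dense in $L^s(\TN;[0,\infty)\times\R^N)$ for every $s<\infty$. One cannot take $\ep=0$ in Theorem \ref{T2}: for $\G=0$ and smooth data this would contradict weak--strong uniqueness \cite{Da}. We make no claim about the energy balance under \eqref{H1} alone.
\end{Remark}

The two theorems are proved together. In \emph{Case I} we assume only \eqref{H1}, and every energy equation below, together with its source terms, is to be deleted. In \emph{Case II} we assume \eqref{H1} and \eqref{H2}.

The phrase \emph{with high probability} means outside an event whose probability can be prescribed to be arbitrarily small. If an adapted right-continuous process obeys a bound on $[0,\tau]$ with high probability, we may replace the stopping time $\tau$ by its minimum with the first time the bound is violated. The bound then holds for $t<\tau$, and $\tau$ is unchanged with high probability. We refer to this as \emph{stopping}.

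\section{Abstract Euler problem}\label{A}

\subsection{A linear corrector}

For non-integer $a\in\R$, let $C^a$ be the H\"older--Zygmund space on $\TN$. Put
\[
X^s=\bigcap_{a<s}C^a,\qquad A=(-\Delta)^{3/4}.
\]
The space $X^s$ is a separable Fr\'echet space in which Fej\'er means converge. A Fourier multiplier that is homogeneous of degree $d$ and smooth off the origin maps $C^a$ to $C^{a-d}$. The operators $e^{-tA}$ and $(1+A)^{-\kappa}$ are convolutions with probability measures, and
\begin{equation}\label{semi}
\|e^{-tA}w\|_{C^b}\le Ct^{-\frac23(b-a)}e^{-t}\|w\|_{C^a}\qquad\text{if } b>a,\ \av w=0.
\end{equation}
Consequently, the map
\begin{equation}\label{conv}
D\mapsto\int_0^te^{-(t-s)A}\Div D\,\D s\quad\text{is continuous from}\ \bigcap_{\nu<\infty,\ b<1/4}L^\nu(0,T;C^b)\ \text{to}\ C([0,T];X^{3/4}).
\end{equation}
For a vector field $w$ of zero mean, the symmetric tensor
\[
\mathcal Rw=\nabla\Delta^{-1}w+(\nabla\Delta^{-1}w)^T-(\Div\Delta^{-1}w)\I
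\]
satisfies $\Div\mathcal Rw=w$.

Given $\mu\ge1$ and a vector field $y(t,x)$, define $\mathcal K_\mu y=(r,z,\St)$ by
\[
\zeta(t)=\int_0^te^{-\mu(t-s)A}y\,\D s,\qquad r=-\Div\zeta,\qquad z=y-\mu A\zeta,\qquad \St=\mu\mathcal RA(y+z).
\]
Since $\partial_t\zeta=z$, we have
\begin{equation}\label{K1}
\partial_tr+\Div z=0,\qquad \D z+\Div\St\dt=\D y+\mu Ay\dt,\qquad r(0)=0,\quad z(0)=y(0).
\end{equation}
For $\frac12<b<a<1$, \eqref{semi} gives $\mu\|\zeta-\av\zeta\|_{C^{b+3/2}}\le C\sup_{s\le t}\|y\|_{C^a}$. Hence
\begin{equation}\label{K2}
\mu\|r(t)\|_{C^{b+1/2}}+\|z(t)\|_{C^b}+\mu^{-1}\|\St(t)\|_{C^{b-1/2}}\le C\sup_{s\le t}\|y(s)\|_{C^a},
\end{equation}
with $C$ independent of $\mu$. In particular, $\mathcal K_\mu$ maps continuous paths in $X^{3/4}$ to continuous paths in $X^{5/4}\times X^{3/4}\times X^{1/4}$.

\begin{Lemma}\label{L1}
Let $y_0\in X^{3/4}$ be $\mathfrak F_0$-measurable and bounded in $C^{5/8}$. Let $\Theta=(H,F)$ assign progressively measurable fields to continuous adapted $C^{5/8}$-valued processes on $[0,T]$, the field $H$ being $\ell^2$-valued. Suppose that $\Theta[0]$ is bounded and
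\[
\|\Theta[y](t)-\Theta[y'](t)\|_{L^\infty}\le K\sup_{s\le t}\|y(s)-y'(s)\|_{C^{5/8}}.
\]
Then the problem $\D y+\mu Ay\dt=H[y]\dW+F[y]\dt$, $y(0)=y_0$, has an adapted solution with paths in $C([0,T];X^{3/4})$, and
\begin{equation}\label{est}
\mathbb E\sup_{t\le T}\|y\|_{C^{5/8}}^\nu\le C\,\mathbb E\Big[\|y_0\|_{C^{5/8}}^\nu+\int_0^T\|(1+A)^{-1/20}\Theta[0]\|_{L^\nu}^\nu\dt\Big].
\end{equation}
Here $\nu=\nu(N)>2$, and $C=C(N,K,T)$ does not depend on $\mu\ge1$.
\end{Lemma}

\begin{proof}
We use the factorization method \cite{DKZ}. Let $a>0$, $\kappa\ge0$ and
\[
\sigma:=\kappa+\tfrac23\big(a+\tfrac N\nu\big),\qquad \sigma+\tfrac1\nu<\theta<\tfrac12 .
\]
We have
\begin{gather*}
\int_0^te^{-\mu(t-s)A}H\dW=\frac{\sin\pi\theta}{\pi}\int_0^t(t-s)^{\theta-1}(1+A)^\kappa e^{-\mu(t-s)A}\Xi(s)\,\D s,\\
\Xi(s)=\int_0^s(s-s')^{-\theta}e^{-\mu(s-s')A}(1+A)^{-\kappa}H\dW(s').
\end{gather*}
The Burkholder--Davis--Gundy inequality at each $x$, followed by the inequalities of Minkowski and Young, gives $\mathbb E\int_0^t\|\Xi\|_{L^\nu}^\nu\le C\,\mathbb E\int_0^t\|(1+A)^{-\kappa}H\|_{L^\nu}^\nu$. Moreover, $\|(1+A)^\kappa e^{-\mu tA}\|_{L^\nu\to C^a}\le Ct^{-\sigma}$ for $t\le T$, $\mu\ge1$. By H\"older's inequality, the process $J=\int_0^\cdot e^{-\mu(\cdot-s)A}(H\dW+F\,\D s)$ is continuous in $C^a$, and
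\[
\mathbb E\sup_{s\le t}\|J\|_{C^a}^\nu\le C\,\mathbb E\int_0^t\|(1+A)^{-\kappa}(H,F)\|_{L^\nu}^\nu\,\D s .
\]
Take $a=5/8$, $\kappa=1/20$ and $\nu$ large. Picard iteration and Gronwall's lemma give the solution and \eqref{est}, also for every larger $\nu$. Taking then $\kappa=0$ and any $a<3/4$ gives continuity in $X^{3/4}$.
\end{proof}

\subsection{Balanced fields}

Let $\mathcal Y=\R\times\R^N\times\R^{N\times N}_{\rm sym}\times\R^N$ and $\mathbf X=X^{5/4}\times X^{3/4}\times X^{1/4}\times X^{1/4}$. A \emph{source} is a progressively measurable field $\Sigma=(H,F,h,g)$ with locally bounded paths, where $H$ and $h$ are $\ell^2$-valued. A $\mathcal Y$-valued field $\Y=(\vr,\vm,\M,\vq)$ is \emph{balanced with source $\Sigma$} on $[0,\tau]$ if it is adapted and continuous in $\mathbf X$, $\vr>0$, and
\begin{gather}
\partial_t\vr+\Div\vm=0,\qquad \D\vm+\Div(\M+p(\vr)\I)\dt=H\dW+F\dt,\label{B1}\\
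\D\big(\tfrac12\tr\M+P(\vr)\big)+\Div\big(\vq+P'(\vr)\vm\big)\dt=h\dW+g\dt.\label{B2}
\end{gather}
The next lemma says that a weakly small change of the source requires only a uniformly small change of the field.

\begin{Lemma}\label{L2}
For $n\in\mathbb N$, let $\Y^n$ be balanced with source $\Sigma^n$ on $[0,\tau_n]$, $\tau_n\le T$. Let $\Theta^n(t,x,\Z)$ be sources depending on a parameter $\Z\in\mathcal Y$, $|\Z|\le1/K$. Suppose that, for $t<\tau_n$,
\[
\vr^n\ge1/K,\qquad \|\vr^n\|_{C^1}+\|\vm^n\|_{L^\infty}\le K,\qquad |\Theta^n|+{\rm Lip}_{\Z}\Theta^n\le K,
\]
and that $\int_0^{\tau_n}\|\Theta^n(t,\cdot,0)\|_{H^{-1}}\dt\to0$ in probability.

Then there are stopping times $\tau_n'\le\tau_n$ with $\mathbb P(\tau_n'=\tau_n)\to1$ and fields $\Z^n$ with $\Z^n(0)=0$, $|\Z^n|\le1/K$, such that $\Y^n+\Z^n$ is balanced with source $\Sigma^n+\Theta^n(\Z^n)$ on $[0,\tau'_n]$. If $r^n$ is the first component of $\Z^n$, then
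\[
\sup_{t\le\tau_n'}\big(\|\Z^n\|_{L^\infty}+\|r^n\|_{C^1}\big)\to0\quad\text{in probability}.
\]
\end{Lemma}

\begin{proof}
We drop the index $n$. For a scalar function $\phi$, put
\begin{equation}\label{TT}
\mathcal T\phi=\tfrac2{N-1}(\I-\nabla^2\Delta^{-1})(\phi-\av\phi)+\tfrac2N\av\phi\I,\qquad\text{so that}\quad\Div\mathcal T\phi=0,\quad\tfrac12\tr\mathcal T\phi=\phi .
\end{equation}
Given a vector field $y$ and a scalar field $e$, let $(r,z,\St)=\mathcal K_1y$ and $\St'=\St-(p(\vr+r)-p(\vr))\I$. Define $\Z[y,e]=(r,z,\M',\vq')$ by
\begin{align*}
\M'&=\St'+\mathcal T\big(e-P(\vr+r)+P(\vr)-\tfrac12\tr\St'\big),\\
\vq'&=\nabla\Delta^{-1}Ae-P'(\vr+r)(\vm+z)+P'(\vr)\vm .
\end{align*}
In Case I we take $e=0$. By \eqref{K1}, adding $\Z[y,e]$ to $\Y$ preserves the continuity equation. It adds $\D y+Ay\dt$ to the left-hand side of the momentum equation and $\D e+Ae\dt$ to that of \eqref{B2}. We therefore have to solve
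\begin{equation}\label{ye}
\D y+Ay\dt=H\dW+F\dt,\qquad \D e+Ae\dt=h\dW+g\dt,\qquad (y,e)(0)=0,
\end{equation}
with $(H,F,h,g)=1_{t<\tau}\Theta(\Z[y,e])$.

Use \eqref{K2} with $a=5/8$, $b=9/16$, the boundedness of $\mathcal T$ on $C^{1/16}$, and $p,P\in C^2$. They show that $(y,e)\mapsto\Z[y,e](t)$ is Lipschitz from a ball of radius $\eta$ in $C([0,t];C^{5/8})$ to $L^\infty$ and vanishes at zero. The radius and the Lipschitz constant are independent of $n$, and we may assume $|\Z|\le1/K$ on this ball. In the argument of $\Z$, replace $(y,e)(s)$ by its radial retraction onto the ball of radius $\eta$ in $C^{5/8}$. Lemma \ref{L1} solves the resulting version of \eqref{ye}.

The fields $1_{t<\tau}(1+A)^{-1/20}\Theta(0)$ are uniformly bounded. By interpolation they tend to zero in $L^2(\Omega\times(0,T)\times\TN)$, hence in $L^\nu$. By \eqref{est}, $\sup_t\|(y,e)\|_{C^{5/8}}\to0$ in probability. It remains to stop when this norm reaches $\eta$.
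\end{proof}

\subsection{Subsolutions}\label{sub}

Fix distinct points $c_1,c_2,\dots$ of the unit ball that do not belong to $\mathbb Q^N$, and let $\mathcal V=\mathbb Q^N\cup\{c_1,c_2,\dots\}$. For $v\in\mathcal V$ put
\[
\Y_v=\big(1,v,v\otimes v,\tfrac12|v|^2v\big),\qquad \Sigma_v(x,\vr)=\big(\sigma,0,v\cdot\sigma,\tfrac12|\sigma|^2\big),\quad\text{where } \sigma=\frac{\G(x,\vr,\vr v)}{\vr}.
\]
By \eqref{H1}, $\Sigma_v(x,\vr)$ is locally Lipschitz in $(\vr,v)$, and locally uniformly in $\vr>0$,
\begin{equation}\label{gr}
|\sigma|\le C(1+|v|),\qquad|\Sigma_v|+|\partial_\vr\Sigma_v|\le C(1+|v|^2).
\end{equation}
For finitely supported weights $f=(f_v)_{v\in\mathcal V}$ with density $\vr=\sum_vf_v$, define
\[
\Y[f]=\sum_vf_v\Y_v,\qquad \Sigma[f]=\sum_vf_v\Sigma_v(x,\vr),\qquad\Gamma[f]=\sum_vf_v\Y_v\otimes\Y_v .
\]
We write $\mathbf 1_v$ for the unit weight at $v$. Nonnegative weights are \emph{nondegenerate} if $\Gamma[f]$ is positive definite on $\mathcal Y$. This holds if $f_v>0$ on a translated and dilated copy of $V_0=\{\pm1,\pm2\}^N$, because no nonzero cubic polynomial vanishes on $V_0$. For nondegenerate $f$ we have $\vr>0$ and $\M>\vm\otimes\vm/\vr$, and the weights
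\begin{equation}\label{LL}
(\mathcal L_f\Z)_v=f_v\,\Y_v\cdot\Gamma[f]^{-1}\Z\qquad\text{satisfy}\qquad\Y[\mathcal L_f\Z]=\Z .
\end{equation}

\begin{Definition}
A \emph{state} is a family of functions $0\le f_v\in X^{1/4}$, nondegenerate at every $x$, such that $\Y[f]\in\mathbf X$ and only finitely many velocities $v$ are \emph{active}, meaning $f_v\not\equiv0$. A \emph{subsolution} on $[0,\tau]$ is an adapted process of states such that each $f_v$ is continuous in $X^{1/4}$, a.s. finitely many velocities are active on $[0,\tau]$, and $\Y[f]$ is balanced with source $\Sigma[f]$. It is \emph{global} if this holds on every $[0,T]$.
\end{Definition}

For $f=\vr\mathbf 1_{\vu}$, equations \eqref{B1}, \eqref{B2} with source $\Sigma[f]$ are exactly \eqref{i1}, \eqref{i2}, \eqref{i4}, since $\vr P'=P+p$.

We always apply Lemma \ref{L2} in the following way. A \emph{chart} around $\Y^n$ is a family $\Phi^n(t,x,\Z)$ of nondegenerate weights with $\Y[\Phi^n(\Z)]=\Y^n+\Z$. If
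\begin{equation}\label{chart}
\Theta^n(\Z)=\Sigma[\Phi^n(\Z)]-\Sigma^n
\end{equation}
satisfies the hypotheses of the lemma, then $\Phi^n(\Z^n)$ is a subsolution. The required regularity holds because our charts are locally Lipschitz functions of $\Z$ and of adapted processes continuous in $X^{1/4}$.

\section{Existence of global subsolutions}\label{S}

\begin{Proposition}\label{P1}
Let $\tau\ge0$ be a finite stopping time. Every subsolution on $[0,\tau]$ extends to a global subsolution, and all velocities added by the extension are rational. In particular, every $\mathfrak F_0$-measurable state is the initial value of a global subsolution.
\end{Proposition}

We first solve the equations with a positive definite Reynolds stress. Then we represent this stress, and an energy flux, by a small mass moving at high speed.

\subsection{Euler--Reynolds system}

For $\Y\in\mathcal Y$ with $\vr>0$, write $\vu=\vm/\vr$ and $\Rey=\M-\vm\otimes\vu$, and set
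\[
\Sigma_\infty=\big(\G(\vr,\vm),0,h_\infty,g_\infty\big),\qquad h_\infty=\vu\cdot\G+\alpha\tr\Rey,\qquad g_\infty=\frac{|\G|^2}{2\vr}+\frac{|\alpha|^2}2\tr\Rey .
\]

\begin{Lemma}\label{L3}
Let $(\vr_0,\vm_0)\in X^{5/4}\times X^{3/4}$, $\vr_0>0$, and $\mathsf E_0>\av{E(\vr_0,\vm_0)}$ be $\mathfrak F_0$-measurable. There are a stopping time $\tau\le1$, equal to $1$ with high probability, and adapted fields $\vr,\vm,\Rey$ on $[0,\tau]$ with the following properties. The pair $(\vr,\vm)$ is continuous in $X^{5/4}\times X^{3/4}$ and starts from $(\vr_0,\vm_0)$. The symmetric tensor $\Rey$ is c\`adl\`ag in $X^{1/4}$. For $t<\tau$ we have $\vr\ge c$ and $\Rey\ge c\I$ with a constant $c>0$, and
\begin{gather}
\partial_t\vr+\Div\vm=0,\qquad\D\vm+\Div\big(\vm\otimes\vu+p(\vr)\I+\Rey\big)\dt=\G(\vr,\vm)\dW,\label{R1}\\
\av{E(\vr,\vm)+\tfrac12\tr\Rey}(t)=\mathsf E_0+\int_0^t\av{h_\infty}\D W+\int_0^t\av{g_\infty}\D s\qquad\text{(in Case II)}.\label{R2}
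\end{gather}
\end{Lemma}

\begin{proof}
We put $\tau=0$ on an $\mathfrak F_0$-event of small probability and work on its complement. We may thus assume that $1/\vr_0$, $\|\vr_0\|_{C^1}$, $\|\vm_0\|_{C^{5/8}}$ and $\mathsf E_0$ have deterministic bounds, and that $\mathsf E_0-\av{E(\vr_0,\vm_0)}\ge\mathsf k_0$ for a constant $\mathsf k_0>0$.

\medskip
{\bf Case I.} Use Lemma \ref{L1} to solve
\[
\D y+\mu Ay\dt=\G(|\vr_0+r|,z)\dW,\qquad y(0)=\vm_0,\qquad(r,z,\St)=\mathcal K_\mu y .
\]
By \eqref{K2} and \eqref{est}, $\sup_t\|y\|_{C^{5/8}}$ is bounded in probability uniformly in $\mu$. Thus, for large $\mu$ and after stopping, $|r|\le\vr_0/2$. Put $\vr=\vr_0+r$, $\vm=z$ and $\tilde\Rey=\St-\vm\otimes\vu-p(\vr)\I$. Then \eqref{R1} holds with $\Rey=\tilde\Rey+(1+\|\tilde\Rey(t)\|_{L^\infty})\I$.

\medskip
{\bf Case II.} We use parameters $\ep,\eta,\delta\in(0,1)$, to be chosen in this order.

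\medskip
{\bf Step 1: Galerkin approximation.}
Let $\mathcal P_n$ be the space of vector-valued trigonometric polynomials of degree at most $n$ in each variable, and let $\mathsf K_n\ge0$ be the Fej\'er kernel of that degree. There is a locally Lipschitz map $\pi_n$ from $\mathcal P_n$ to smooth probability densities on $\TN$ such that
\[
-\av{\pi_n[w]\Div w}>\max(-\Div w)-1 .
\]
Indeed, a fixed density works near any given $w$, and these choices can be glued by a partition of unity on $\mathcal P_n$.

We look for $\hat U=(\hat\vr,\hat\vm=\hat\vr\hat\vu)$ with $\hat\vu\in\mathcal P_n$, such that $\partial_t\hat\vr+\Div\hat\vm=0$ and
\begin{equation}\label{Gal}
\D\hat\vm+\Div\hat{\mathbb F}\dt=\G(\hat U)\dW,\qquad\hat{\mathbb F}=\hat\vm\otimes\hat\vu+\big(p(\hat\vr)+\ep\pi_n[\hat\vu]\big)\I,
\end{equation}
holds for test functions in $\mathcal P_n$. Let $\Pi$ be the orthogonal projection onto $\mathcal P_n$ in $L^2(\hat\vr\,\D x)$. Then \eqref{Gal} reads
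\[
\D\hat\vu=-\Pi\big[\hat\vu\cdot\nabla\hat\vu+\hat\vr^{-1}\nabla(p(\hat\vr)+\ep\pi_n[\hat\vu])\big]\dt+\Pi\big[\G(\hat U)/\hat\vr\big]\dW .
\]
For a positive initial density in $C^1$, the method of characteristics makes $\hat\vr\in C(\TN)$ a locally Lipschitz function of the past of $\hat\vu$. So this is a finite-dimensional equation with locally Lipschitz path-dependent coefficients, and it has a unique local adapted solution.

Since $\Pi$ is a contraction, It\^o's formula for $\hat{\mathsf E}=\langle E(\hat U)\rangle$ gives
\begin{equation}\label{En}
\D\hat{\mathsf E}+\D\mathsf D=\ep\dt+\big\langle\hat\vu\cdot\G(\hat U)\big\rangle\dW+\Big\langle\frac{|\G(\hat U)|^2}{2\hat\vr}\Big\rangle\dt,\qquad\D\mathsf D\ge\ep\max(-\Div\hat\vu)\dt\ge0,
\end{equation}
with $\mathsf D(0)=0$. The mass is conserved, $P$ is bounded below, and $|\G(\hat U)|^2/\hat\vr\le C\hat\vr(1+|\hat\vu|^2)$. By localization and Gronwall's lemma,
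\begin{equation}\label{Eb}
\mathbb P\Big(\sup_{t\le1}(\hat{\mathsf E}+\mathsf D)>K\Big)\le C/K,
\end{equation}
where the supremum is taken over the interval of existence, and $C$ depends only on the initial mass and energy, $p$ and $C_G$. On $\mathcal P_n$ we have $\|\Div w\|_{L^\infty}\le C_n\max(-\Div w)$. Thus $\mathsf D$ bounds $\hat\vr$ above and below, and then $\hat{\mathsf E}$ bounds $\hat\vu$. The solution therefore does not explode.

\medskip
{\bf Step 2: Restarting.}
Put $t_0=0$ and $U_0=(\vr_0-\eta,\vm_0)$. Suppose that a stopping time $t_j$ and an $\mathfrak F_{t_j}$-measurable $U_j=(\vr^j,\vm^j)\in X^{5/4}\times X^{3/4}$ with $\vr^j>0$ are given. Choose a deterministic $n_j\ge1/\delta$ so large that $(a_j,b_j)=U_j-\mathsf K_{n_j}*U_j$ satisfies
\[
\mathbb P\big(\|a_j\|_{C^1}+\|b_j\|_{C^{5/8}}>2^{-j}\delta\big)\le2^{-j}\delta .
\]
Run \eqref{Gal} with $n=n_j$ from time $t_j$, starting with density $\vr^j$ and velocity $\Pi[\vm^j/\vr^j]$. Write $\mathsf K=\mathsf K_{n_j}$ and $\bar U=(\bar\vr,\bar\vm)=\mathsf K*\hat U$. At time $t_j$ we have $\hat{\mathsf E}\le\av{E(U_j)}$ and $\bar U=\mathsf K*U_j$. End this run at
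\[
t_{j+1}=1\wedge\inf\big\{t\ge t_j:\ \big\langle E(\hat U)-E(\bar U)\big\rangle\ge\delta\big\},
\]
and let $U_{j+1}$ be the terminal value of $\bar U$.

A restart before time $1$ lowers $\hat{\mathsf E}$ by at least $\delta$. It preserves the mass and does not increase $\max\hat\vr$. We include the energy drops at positive times in $\mathsf D$. Then \eqref{En} and \eqref{Eb} hold for any finite number of concatenated runs, with $C$ independent of that number and of $\ep,\eta,\delta$. Hence a.s. $t_j=1$ for some $j$, and
\begin{equation}\label{up}
\hat\vr(t)\le e^{\mathsf D(t)/\ep}\max\vr_0 .
\end{equation}

Between restarts, $\bar U$ solves the continuity equation and $\D\bar\vm+\Div(\mathsf K*\hat{\mathbb F})\dt=\mathsf K*\G(\hat U)\dW$. The $j$-th start makes it jump by $-(a_j,b_j)$. To cancel the jumps, put
\[
(r^0,z^0,\St^0)(t)=\sum_{j:\ t_j\le t,\ t_j<1}\Big[(a_j,0,0)+\big(\mathcal K_1[s\mapsto e^{-sA}b_j]\big)(t-t_j)\Big].
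\]
By \eqref{K1}, the pair $(\vr^*,\vm^*)=(\bar\vr+\eta+r^0,\bar\vm+z^0)$ is continuous in $X^{5/4}\times X^{3/4}$, starts from $(\vr_0,\vm_0)$, and solves
\[
\partial_t\vr^*+\Div\vm^*=0,\qquad\D\vm^*+\Div(\mathsf K*\hat{\mathbb F}+\St^0)\dt=\mathsf K*\G(\hat U)\dW .
\]
By stopping, we obtain $\tau\le1$ such that $\hat{\mathsf E}+\mathsf D\le K$ and $|(r^0,z^0,\St^0)|\le C\delta$ for $t<\tau$. Here $K$ and $C$ do not depend on $\ep,\eta,\delta$. By \eqref{up}, $\hat\vr\le C(\ep)$ for $t<\tau$.

\medskip
{\bf Step 3: Nonlinear terms.}
Call a continuous function $\Psi$ on $\TN\times(0,\infty)\times\R^N$ \emph{tame} if $|\Psi|\le C(\sqrt\vr+|\vm|)$ for bounded $\vr$. By \eqref{H2}, the functions $p$, $P$, $\B$ and
\[
\Psi_1=\vu\cdot\B,\qquad\Psi_2=\sum_k\alpha_k\vu\cdot\B_k+\frac{|\B|^2}{2\vr}
\]
are tame. We use the following observation. Let two triples $(x_i,\vr_i,\vm_i)$ be defined on a probability space, with fixed bounds on $\sup\vr_i$ and $\int|\vm_i|^2/\vr_i$. If their $L^1$ distance tends to zero, then so does that of $\Psi(x_i,\vr_i,\vm_i)$, uniformly. Indeed, the set $\{\vr_i<s\}\cup\{|\vm_i|>1/s\}$ contributes $O(\sqrt s)$ to $\int|\Psi|$, so $\Psi$ may be replaced by a compactly supported continuous function.

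Consider the probability measure $\mathsf K(x-x')\,\D x\,\D x'$, evaluate $\hat U$ at $x'$ and $\bar U$ at $x$, and put $\bar\vu=\bar\vm/\bar\vr$. For $t<\tau$,
\[
\iint\mathsf K\Big[\tfrac12\hat\vr|\hat\vu-\bar\vu|^2+P(\hat\vr)-P(\bar\vr)-P'(\bar\vr)(\hat\vr-\bar\vr)\Big]=\big\langle E(\hat U)-E(\bar U)\big\rangle\le\delta .
\]
Since $P''>0$ and the densities are bounded, $\iint\mathsf K|\hat\vr-\bar\vr|\to0$ as $\delta\to0$. The same holds for $\hat\vm-\bar\vm=\hat\vr(\hat\vu-\bar\vu)+(\hat\vr-\bar\vr)\bar\vu$, because
\[
\Big(\iint\mathsf K|\hat\vr-\bar\vr||\bar\vu|\Big)^2\le2\av{\bar\vr|\bar\vu|^2}\iint\mathsf K|\hat\vr-\bar\vr| .
\]
It also holds for the distance between $x$ and $x'$, because $n_j\ge1/\delta$. So for fixed $\ep$ and tame $\Psi$,
\begin{equation}\label{tame}
\|\mathsf K*\Psi(\hat U)-\Psi(\bar U)\|_{L^1}\to0\quad\text{as }\delta\to0,\ \text{uniformly in }\eta,\ \omega\ \text{and}\ t<\tau.
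\end{equation}

\medskip
{\bf Step 4: Restoring the noise.}
Use Lemma \ref{L1} to solve
\[
\D y+\mu Ay\dt=1_{t<\tau}\big[\G(|\vr^*+r|,\vm^*+z)-\mathsf K*\G(\hat U)\big]\dW,\qquad y(0)=0,\qquad(r,z,\St)=\mathcal K_\mu y .
\]
The linear part of $\G$ commutes with convolution, so $\G(\bar U)-\mathsf K*\G(\hat U)=\B(\bar U)-\mathsf K*\B(\hat U)$. This field is bounded by $C(\ep)$, and by \eqref{tame} it tends to zero in $L^\nu$ as $\delta\to0$. We can therefore choose $\delta=\delta(\ep,\eta)\le\eta^2$ so that the bracket at $y=0$ has $L^\nu$ norm at most $(C_G+1)\eta$.

By \eqref{est} and stopping, $\|y\|_{C^{5/8}}\le C_1\eta$ for $t<\tau$, with $C_1$ independent of $\mu$ and $\eta$. By \eqref{K2} we can fix $\mu$, independently of $\eta$, so that $|r|\le\eta/4$. Then $|z|+|\St|\le C\eta$. Put
\[
\vr=\vr^*+r,\qquad\vm=\vm^*+z,\qquad\tilde\Rey=\mathsf K*\hat{\mathbb F}+\St^0+\St-\vm\otimes\vu-p(\vr)\I .
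\]
For small $\eta$ we have $\eta/2\le\vr-\bar\vr\le2\eta$ and $|\vm-\bar\vm|\le C\eta$. Equations \eqref{R1} hold with $\Rey=\tilde\Rey+\theta(t)\I$ for any $\theta$. By convexity,
\[
\mathsf K*\hat{\mathbb F}\ge\frac{\bar\vm\otimes\bar\vm}{\bar\vr}+p(\bar\vr)\I,\qquad\frac{\vm\otimes\vm}{\vr}\le\frac{\bar\vm\otimes\bar\vm}{\bar\vr}+\frac{(\vm-\bar\vm)\otimes(\vm-\bar\vm)}{\vr-\bar\vr}.
\]
As $p'$ is bounded on bounded sets, it follows that
\begin{equation}\label{low}
\tilde\Rey\ge-C(\ep)\eta\,\I .
\end{equation}
From now on $o(1)$ refers to $\eta\to0$ with $\ep$ fixed, uniformly for $t<\tau$. By \eqref{tame} and the observation of Step 3, applied to $(\vr,\vm)$ and $\bar U$,
\begin{equation}\label{tame2}
\av{\Psi(\vr,\vm)}-\big\langle\Psi(\hat U)\big\rangle=o(1)\qquad\text{for tame }\Psi .
\end{equation}

\medskip
{\bf Step 5: Total energy.}
Let $\mathsf E$ solve the linear equation
\[
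\D\mathsf E=\big(\mathsf E-\av{P(\vr)}\big)\big(2\alpha\dW+|\alpha|^2\dt\big)+\av{\Psi_1(\vr,\vm)}\D W+\av{\Psi_2(\vr,\vm)}\D t,\qquad\mathsf E(0)=\mathsf E_0,
\]
and define $\theta$ by $\av{E(\vr,\vm)+\frac12\tr\Rey}=\mathsf E$. Then \eqref{R2} holds, and it remains to bound $\theta$ from below. Put $\mathsf k=\mathsf E-\hat{\mathsf E}$. The definition of $\tilde\Rey$ and \eqref{tame2} give
\[
\theta=\tfrac2N\mathsf k-\ep+o(1).
\]
By \eqref{En} and \eqref{tame2}, we have $\mathsf k(0)\ge\mathsf k_0-o(1)$ and
\[
\D\mathsf k=\mathsf k\big(2\alpha\dW+|\alpha|^2\dt\big)+\D\mathsf D-\ep\dt+o(1)\dW+o(1)\dt .
\]
Let $\mathcal E(t)=\exp(2\sum_k\alpha_kW_k(t)-|\alpha|^2t)$. Since $\mathsf D$ is nondecreasing, variation of constants yields
\[
\mathsf k(t)\ge\mathcal E(t)\Big(\mathsf k_0-\ep\int_0^1\mathcal E^{-1}\,\D s\Big)-o(1),
\]
where the last term tends to zero uniformly in $t<\tau$ in probability. The process $\mathcal E$ does not depend on the parameters. Choose $\ep$ so small that the first term exceeds $2N\ep$ on $[0,1]$ with high probability. Then choose $\eta$ small. After stopping, $\theta\ge2\ep$, and \eqref{low} gives $\Rey\ge\ep\I$.
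\end{proof}

\subsection{Geometric setting}

Let $\mathcal O_{K,B}$ be the set of $\Y\in\mathcal Y$ with $K^{-1}<\vr<K$, $|\vm|<K$, $K^{-1}\I<\Rey<K\I$ and $|\vq|<B$.

\begin{Lemma}\label{L4}
For $K,B>1$ and $\ep>0$ there are a finite set $V\subset\mathbb Q^N$ and a locally Lipschitz map $\Phi$ from $\mathcal O_{K,B}$ to nondegenerate weights on $V$ such that
\[
\Y[\Phi(\Y)]=\Y,\qquad|\Sigma[\Phi(\Y)]-\Sigma_\infty(\Y)|\le\ep,\qquad|\nabla_\Y\Sigma[\Phi(\Y)]|\le C(K).
\]
The constant $C(K)$ does not depend on $B$ or $\ep$.
\end{Lemma}

\begin{proof}
There are a finite set $\mathcal W\subset\mathbb Z^N$ and smooth functions $a_w\ge0$ such that $\Rey=\sum_{w\in\mathcal W}a_w(\Rey)\,w\otimes w$ whenever $(2K)^{-1}\I\le\Rey\le2K\I$. This is Nash's decomposition, cf. \cite{DaS}: every positive definite matrix is interior to a cone spanned by finitely many such $w\otimes w$, and one uses a partition of unity.

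For $L\in\mathbb N$ let $\Lambda_L(\xi)=\prod_i(1-L|\xi_i|)_+$. On $\mathcal O_{2K,2B}$ put $\mathbf d=\vq-\frac12\vr|\vu|^2\vu$, fix $B'>\sup|\mathbf d|$, and define
\begin{align*}
\hat\Phi(\Y)={}&\vr\sum_{v\in L^{-1}\mathbb Z^N}\Lambda_L(\vu-v)\mathbf 1_v+\sum_{w\in\mathcal W}\frac{a_w(\Rey)}{2L^2}\big(\mathbf 1_{Lw}+\mathbf 1_{-Lw}\big)\\
&+\sum_{i=1}^N\sum_\pm\frac{B'\pm d_i}{L^3}\mathbf 1_{\pm Le_i}+\frac1L\sum_{v\in V_0}\mathbf 1_v .
\end{align*}
These weights are nondegenerate thanks to the last sum. Tested against a function of $v$, the first sum gives $\vr$ times its multilinear interpolant at $\vu$. Up to errors $O(1/L)$ in $W^{1,\infty}$, the moments of the four sums are therefore
\[
\vr\big(1,\vu,\vu\otimes\vu,\tfrac12|\vu|^2\vu\big),\qquad(0,0,\Rey,0),\qquad(0,0,0,\mathbf d),\qquad0 .
\]
Thus $\Y[\hat\Phi(\cdot)]$ differs from the identity by $O(1/L)$ in $W^{1,\infty}(\mathcal O_{2K,2B})$. For large $L$ and $\Y\in\mathcal O_{K,B}$, the contraction principle gives $\Y'=\Y+O(1/L)$ with $\Y[\hat\Phi(\Y')]=\Y$ and $|\nabla_\Y\Y'|\le2$. Put $\Phi(\Y)=\hat\Phi(\Y')$.

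The contribution of the first sum to $\Sigma[\Phi(\Y)]$ has gradient bounded by $C(K)$, as $\Sigma_v$ is locally Lipschitz in $(\vr,v)$. It converges uniformly to $(\G,0,\vu\cdot\G,|\G|^2/2\vr)$. In the other sums, the weights and their gradients, multiplied by $1+|v|^2$, are bounded by $C(K)$ once $L\ge B'$. By \eqref{gr}, this proves the gradient bound.

The last two sums contribute $O(B'/L)$ to the source, and the second contributes $O(1/L)$ to its first component. In Case II we have $\sigma=\alpha v+O(1)$, so the second sum contributes $\alpha\tr\Rey+O(1/L)$ to $h$ and $\frac12|\alpha|^2\tr\Rey+O(1/L)$ to $g$. It remains to take $L$ large.
\end{proof}

\subsection{Proof of Proposition \ref{P1}}

It suffices to prove the following claim. \emph{Every $\mathfrak F_0$-measurable state $f^0$ is the initial value of a subsolution on some $[0,\tau]$, where $\tau\le1$, $\tau=1$ with high probability, and only rational velocities are added.} Indeed, starting from the given stopping time $\tau_0$, apply the claim at $\tau_j$ with the filtration $(\mathfrak F_{\tau_j+t})$ and the Wiener process $W(\tau_j+\cdot)-W(\tau_j)$. Concatenation extends the subsolution to $[0,\tau_{j+1}]$ with $\mathbb P(\tau_{j+1}<\tau_j+1)\le2^{-j}$. By the Borel--Cantelli lemma, $\tau_j\to\infty$ a.s.

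To prove the claim, write $\Y^0=\Y[f^0]=(\vr_0,\vm_0,\M_0,\vq_0)$, with Reynolds stress $\Rey_0>0$. Apply Lemma \ref{L3} with $\mathsf E_0=\av{\frac12\tr\M_0+P(\vr_0)}$, and put $\Sigma=\Sigma_\infty(\vr,\vm,\Rey)$. After stopping, we may assume the following on $\{\tau>0\}$. The velocities active in $f^0$ lie in a deterministic finite set, and $\Gamma[f^0]\ge1/K$. Moreover, $(\vr,\vm,\Rey)$ for $t<\tau$, as well as $\Rey_0$, obey the inequalities defining $\mathcal O_{K,B}$.

\medskip
{\bf Step 1: Continuous stress.}
Extend $\Rey$ by $\Rey_0$ to $t<0$, and put
\[
\Rey^n(t)=n\int_{t-1/n}^t\Rey\,\D s,\qquad y^n=\int_0^te^{-(t-s)A}\Div(\Rey-\Rey^n)\,\D s,\qquad(r^n,z^n,\St^n)=\mathcal K_1y^n .
\]
By \eqref{conv}, $y^n\to0$ in $C([0,\tau];X^{3/4})$ a.s. Stopping if $|r^n|$ exceeds $1/(2K)$, define
\[
\vr^n=\vr+r^n,\qquad\vm^n=\vm+z^n,\qquad\tilde\M^n=\vm\otimes\vu+\Rey^n+\St^n+(p(\vr)-p(\vr^n))\I .
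\]
These fields are continuous in time, start from $(\vr_0,\vm_0,\M_0)$, and satisfy \eqref{B1} with source $\Sigma$. In Case I, put $\Y^n=(\vr^n,\vm^n,\tilde\M^n,\vq_0)$ and go to Step 3.

\medskip
{\bf Step 2: Local energy balance.}
Put $\mathbf Q_0=\vq_0+P'(\vr_0)\vm_0$ and solve
\[
\D e+Ae\dt=h_\infty\dW+(g_\infty-\Div\mathbf Q_0)\dt,\qquad e(0)=0 .
\]
By Lemma \ref{L1} and \eqref{conv}, $e$ is continuous in $X^{3/4}$. Let $\tilde E^n=\frac12\tr\tilde\M^n+P(\vr^n)$ and $w^n=\tilde E^n-\tilde E^n(0)-e$. By \eqref{R2}, $\av{\tr\Rey}$ is uniformly continuous on $(-\infty,\tau)$, so $\av{\tr\Rey^n}$ converges to it uniformly. Using \eqref{R2} again, we get $\av{w^n}\to0$ uniformly.

Extend $w^n-\av{w^n}$ by zero to $t<0$, and let $\hat w^n$ be its backward time average. Choose the deterministic averaging window so short that $\sup_t\|\hat w^n-w^n\|_{C^{1/16}}\to0$ in probability. With $\mathcal T$ from \eqref{TT}, set
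\[
\M^n=\tilde\M^n+\mathcal T(\hat w^n-w^n),\qquad\vq^n=\mathbf Q_0+\nabla\Delta^{-1}(Ae-\partial_t\hat w^n)-P'(\vr^n)\vm^n .
\]
Then $\frac12\tr\M^n+P(\vr^n)=\tilde E^n(0)+e+\hat w^n$. Hence $\Y^n=(\vr^n,\vm^n,\M^n,\vq^n)$ is balanced with source $\Sigma$, and $\Y^n(0)=\Y^0$.

\medskip
{\bf Step 3: Correction.}
The Reynolds stress of $\Y^n$ differs from $\Rey^n$ by a term tending to zero uniformly in probability. We can thus choose constants $B_n$, $s_n\in(0,1/n)$ and stopping times $\tau_n\le\tau$, with $\mathbb P(\tau_n=\tau)\to1$, such that
\[
\Y^n\in\mathcal O_{2K,B_n}\ \text{ for }t<\tau_n,\qquad|\Y^n-\Y^0|\le1/n\ \text{ for }t<\tau_n\wedge s_n .
\]
Let $\Phi_n$ be given by Lemma \ref{L4} on $\mathcal O_{3K,B_n+1}$ with $\ep=1/n$, and let $\vartheta_n(t)=\min\{t/s_n,1\}$. For large $n$ and for $\Z$ in a ball independent of $n$,
\[
\Phi^n(\Z)=\vartheta_n\Phi_n(\Y^n+\Z)+(1-\vartheta_n)\big[f^0+\mathcal L_{f^0}(\Y^n+\Z-\Y^0)\big]
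\]
is a chart around $\Y^n$. Both families of weights have the same density, so the source of $\Phi^n$ is the same convex combination of their sources. By Lemma \ref{L4}, the maps \eqref{chart} are bounded and Lipschitz uniformly in $n$, although $B_n$ may diverge. Also $\Theta^n(0)\to0$ in $L^1((0,\tau_n)\times\TN)$ in probability, since $\Rey^n\to\Rey$ a.e. and $s_n\to0$. For large $n$, Lemma \ref{L2} gives the required subsolution. \qed

\section{Convex integration}\label{C}

For weights $f$ with density $\vr$, put
\[
\|f\|^2=\sum_v\av{f_v^2},\qquad J[f]=\av{\vr^2}-\|f\|^2\ge0 .
\]
The functional $J$ vanishes exactly when a single velocity carries all the mass at a.e. point.

A \emph{bundle} is a finite family of global subsolutions with a common initial state. In the next two lemmas, $\vartheta\in C^\infty([0,\infty);[0,1])$ is deterministic, and one of the following alternatives is assumed.
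\begin{itemize}
\item[(A)] $\vartheta(0)=0$.
\item[(B)] The common initial state is deterministic.
\end{itemize}
A \emph{modification} of a bundle replaces each member $f$ by a global subsolution $f'$ so that the $f'$ again form a bundle, and so that a velocity $c_j$ that is never active in $f$ is never active in $f'$. Under (A) we require $f'(0)=f(0)$. Under (B) we require that $f'(0)$ is deterministic, has the same density as $f(0)$, and satisfies $f'_v(0,x)=0$ wherever $f_v(0,x)=0$.

\subsection{Oscillatory lemma}

\begin{Lemma}\label{L5}
Let $T,\delta>0$ and let $V\subset\mathcal V$ be finite. Every bundle has a modification such that, outside an event of probability $\delta$, the following holds for each member and all $t\le T$:
\begin{enumerate}[i)]
\item $f'_v=0$ wherever $f_v=0$;
\item $\|\vr'-\vr\|_{C^1}+\sum_v\|f_v'-f_v\|_{H^{-1}}\le\delta$;
\item $J[f']\le J[f]-\vartheta^2\sum_{\{a,b\}}\av{\beta_{ab}^2}+\delta$, where $\beta_{ab}=f_af_b/(2\vr)$ and $\{a,b\}$ runs through the two-element subsets of $V$.
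\end{enumerate}
\end{Lemma}

\begin{proof}
All parameters are chosen in common for the members of the bundle.

\medskip
{\bf Step 1: Amplitudes.}
By stopping we find $\tau\le T$, equal to $T$ with high probability, such that for $t<\tau$ the active velocities lie in a deterministic finite set, $\vr\ge1/K$, $\|\vr\|_{C^1}\le K$ and $\Gamma[f]\ge1/K$.

For $\delta'>0$ take a smooth function $\psi$ with $(s-2\delta')_+\le\psi(s)\le(s-\delta')_+$. Extend $\beta_{ab}$ to $t<0$ by its initial value. Let $\beta^\ell_{ab}$ be its space-time mollification at scale $\ell$, with a kernel that uses only past times. For small $\ell$ and after stopping, $|\beta^\ell_{ab}-\beta_{ab}|\le\delta'$. The amplitudes $\chi_{ab}=\vartheta\,\psi(\beta_{ab}^\ell)$ are adapted and smooth. For $t<\tau$ all their derivatives have deterministic bounds, and
\begin{equation}\label{amp}
\vartheta(\beta_{ab}-3\delta')_+\le\chi_{ab}\le\beta_{ab}.
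\end{equation}

\medskip
{\bf Step 2: Oscillations.}
Order each pair $\{a,b\}$, and choose nonzero vectors $\xi_{ab}\perp(a-b)$ of distinct lengths. This is where $N\ge2$ is needed. For $n\in\mathbb N$ take $k_{ab}\in\mathbb Z^N$ with $|k_{ab}-n\xi_{ab}|\le\sqrt N$, and put $\phi_{ab}=2\pi k_{ab}\cdot(x-at)$. As $n\to\infty$,
\begin{equation}\label{ph}
(\partial_t+a\cdot\nabla)\phi_{ab}=0,\qquad(\partial_t+b\cdot\nabla)\phi_{ab}=2\pi k_{ab}\cdot(b-a)=O(1).
\end{equation}
Define
\begin{gather*}
o=\sum_{\{a,b\}}\chi_{ab}\sin\phi_{ab}\,(\mathbf 1_a-\mathbf 1_b),\\
w=-\Div\sum_{\{a,b\}}\frac{\chi_{ab}\cos\phi_{ab}}{2\pi|k_{ab}|^2}\big[(a-b)\otimes k_{ab}-k_{ab}\otimes(a-b)\big].
\end{gather*}
Then $\sum_vo_v=0$ and $\Div w=0$, and \eqref{amp} gives $|o_v|\le f_v/2$. By \eqref{ph}, the field $w'=w-\sum_vo_vv$ is a combination of the functions $\sin\phi_{ab}$ and $\cos\phi_{ab}$ whose coefficients are $O(1/n)$ together with all their derivatives.

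The field $\Y^n=\Y[f+o]+(0,w',0,0)$ is balanced with source $\Sigma^n=\Sigma[f]+(0,F^n,0,g^n)$, where
\[
F^n=\partial_tw'+\sum_vv\,(\partial_t+v\cdot\nabla)o_v,\qquad g^n=w\cdot\nabla P'(\vr)+\sum_v\tfrac12|v|^2(\partial_t+v\cdot\nabla)o_v .
\]
By \eqref{ph}, $F^n$ and $g^n$ are bounded uniformly in $n$. By the Riemann--Lebesgue lemma, they tend to zero in $H^{-1}$ for every $t<\tau$.

\medskip
{\bf Step 3: Correction.}
Put
\[
\Phi^n(\Z)=f+o+\mathcal L_f\big(\Z+(0,w',0,0)\big).
\]
For large $n$ and $\Z$ in a fixed small ball, $f/4\le\Phi^n(\Z)\le2f$. By \eqref{LL}, $\Phi^n$ is a chart around $\Y^n$. The maps \eqref{chart} are uniformly bounded and Lipschitz, and
\[
\Theta^n(0)=\sum_vo_v\Sigma_v(x,\vr)-(0,F^n,0,g^n)+O(1/n)\to0\quad\text{in }H^{-1}
\]
for every $t<\tau$. Lemma \ref{L2} yields a subsolution on $[0,\tau'_n]$, which Proposition \ref{P1} extends to a global subsolution $f'$.

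On $[0,\tau_n']$, property i) holds, and both $f'-f-o$ and $\|\vr'-\vr\|_{C^1}$ tend to zero uniformly in probability. This gives ii). Since the lengths $|\xi_{ab}|$ are distinct,
\[
\|f+o\|^2\to\|f\|^2+\sum_{\{a,b\}}\av{\chi_{ab}^2}\quad\text{uniformly in }t<\tau .
\]
By \eqref{amp}, iii) follows if $\delta'$ is small and $n$ is large.

Finally, $f'(0)$ is the value of $\Phi^n(0)$ at $t=0$, which depends only on $f(0)$ and the deterministic parameters. Under (A) it equals $f(0)$. Under (B) it has the density of $f(0)$ and lies between $f(0)/4$ and $2f(0)$, because these deterministic facts hold on the event $\{\tau>0\}$ of positive probability.
\end{proof}

\subsection{Iteration}

\begin{Lemma}\label{L6}
Let $T>0$ and $0<\ep\le1$. Every bundle has a modification such that, outside an event of probability $\ep$, the following holds for each member and all $t\le T$. Properties i) and ii) of Lemma \ref{L5} are satisfied with $\delta=\ep$, and
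\begin{equation}\label{pur}
J[f'](t)\le\ep\quad\text{if }\vartheta(t)=1,\qquad\qquad\|f'(t)-f(t)\|^2\le J[f](t)+\ep .
\end{equation}
\end{Lemma}

\begin{proof}
Choose $K$ and a finite set $V$ such that, outside an event of probability $\ep/2$, $\vr\le K-1$ and all active velocities lie in $V$ on $[0,T]$. Put $c=(4K|V|)^{-2}$ and fix an integer $M>8K^2/(c\ep^2)$. Apply Lemma \ref{L5} successively $M$ times with $\delta=\min\{c\ep^2/8,\ep/(2M)\}$.

Outside the exceptional events, the active velocities stay in $V$ and the density stays below $K$. Since $\sum_{\{a,b\}}\beta_{ab}=(\vr^2-\sum_vf_v^2)/(4\vr)$, the Cauchy--Schwarz inequality gives $\sum\av{\beta_{ab}^2}\ge cJ^2$. So at a time with $\vartheta(t)=1$, each step replaces $J$ by at most $J-cJ^2+\delta$. Initially $J\le K^2$, and $J$ drops by at least $c\ep^2/8$ in each step as long as $J\ge\ep/2$. It therefore falls below $\ep/2$, and afterwards grows by at most $M\delta\le\ep/2$. This proves everything except the second inequality in \eqref{pur}.

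Since $\|f'\|^2\le\av{(\vr')^2}$,
\[
\|f'-f\|^2\le J[f]+\av{(\vr')^2-\vr^2}-2\sum_v\av{(f_v'-f_v)f_v}.
\]
The $f_v$ are a.s. bounded in $H^{1/8}$ on $[0,T]$, and $0\le f'_v\le\vr'$. By ii) and interpolation, the last two terms are at most $C(\omega)\ep^{1/8}$, where $C(\omega)$ depends only on the original bundle and $T$. Running the first part with a sufficiently small tolerance in place of $\ep$ completes the proof.
\end{proof}

\subsection{Adding a velocity}

The velocities $c_j$ will serve to tell solutions apart.

\begin{Lemma}\label{L7}
Let $f$ be a global subsolution in which $c_j$ is never active. Let $T,\ep>0$, and let $\psi\in C([0,\infty);[0,1])$ with $\psi(0)=0$. For every sufficiently small $\kappa>0$ there is a global subsolution $f'$ with $f'(0)=f(0)$ that activates no new irrational velocity other than $c_j$ and has the following property. Outside an event of probability $\ep$ and for all $t\le T$,
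\[
f'_{c_j}=\kappa\psi(t),\qquad\|\vr'-\vr\|_{C^1}+\sum_v\|f'_v-f_v\|_{L^\infty}\le\ep,
\]
and, for $v\ne c_j$, $f'_v=0$ wherever $f_v=0$.
\end{Lemma}

\begin{proof}
Stop as at the beginning of the proof of Lemma \ref{L5}. For small $\kappa$,
\[
\Phi^\kappa(\Z)=f+\kappa\psi\mathbf 1_{c_j}+\mathcal L_f(\Z-\kappa\psi\Y_{c_j})
\]
is a chart around $\Y[f]$. The maps \eqref{chart} are uniformly bounded and Lipschitz, and $\Theta^\kappa(0)=O(\kappa)$. Apply Lemma \ref{L2} along an arbitrary sequence $\kappa\to0$, and then Proposition \ref{P1}.
\end{proof}

\section{Infinitely many solutions}\label{F}

We now prove Theorems \ref{T1} and \ref{T2}. For Theorem \ref{T1} and Theorem \ref{T2} i) we use alternative (A), with cut-off functions satisfying $\vartheta_n(0)=0$ and $\vartheta_n=1$ on $[1/n,\infty)$. For Theorem \ref{T2} ii) we use (B) with $\vartheta_n\equiv1$.

\subsection{The approximating sequences}

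For $L\in\mathbb N$ put
\[
f^0=4^{-N}\vr_0\sum_{w\in V_0}\ \sum_{v\in L^{-1}\mathbb Z^N}\Lambda_L(\vu_0-v)\,\mathbf 1_{v+w/L}.
\]
This is an $\mathfrak F_0$-measurable state with density $\vr_0$ and momentum $\vm_0$, and
\begin{equation}\label{supp}
f^0_v(x)=0\quad\text{unless}\quad|v-\vu_0(x)|\le3\sqrt N/L .
\end{equation}
Its energy is $E_0=E(\vr_0,\vm_0)+\frac12\sum_vf_v^0|v-\vu_0|^2$. For Theorem \ref{T2} we take $L$ with $3\sqrt N/L\le\min\{\ep,1\}$. By Proposition \ref{P1}, $f^0$ is the initial value of a global subsolution with rational velocities.

For $I\subset\mathbb N$ we construct global subsolutions $f^{I,n}$, $n\ge0$, depending only on $I\cap\{1,\dots,n\}$. For each $n$ they form a bundle. Let $f^{I,0}$ be the subsolution just obtained, and let $\ep_0=1$. Stage $n\ge1$ consists of two operations.
\begin{enumerate}[(1)]
\item If $n\notin I$, put $g^{I,n}=f^{I,n-1}$. If $n\in I$, obtain $g^{I,n}$ from $f^{I,n-1}$ by Lemma \ref{L7}, with the velocity $c_n$, $T=n$, tolerance $\ep_{n-1}$, and a function $\psi_n$ supported in $[0,2/n]$ with $\psi_n(1/n)=1$. Use the same $\kappa_n>0$ for all the finitely many members.
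\item Put $\ep_n=\min\{\ep_{n-1}/4,\kappa_n/8\}$. Obtain the bundle $(f^{I,n})_I$ from $(g^{I,n})_I$ by Lemma \ref{L6}, with $T=n$, tolerance $\ep_n$ and cut-off $\vartheta_n$.
\end{enumerate}

\subsection{Passage to the limit}

Fix $I$ and drop it from the notation. By the Borel--Cantelli lemma, a.s. only finitely many exceptional events occur. Fix such an $\omega$ and $T>0$. For all large $n$, the conclusions of Lemmas \ref{L6} and \ref{L7} hold on $[0,T]$.

First, the densities $\vr^n$ converge in $C([0,T];C^1)$ to some $\vr$. We need $\vr>0$, and for this we impose one more requirement on the tolerances. Each time Lemma \ref{L6} or Lemma \ref{L7} is used at stage $n$, decrease its tolerance so that it is at most $2^{-n-1}$ times the minimum of the current densities on $[0,n]\times\TN$, outside an event of probability $2^{-n}$. This is possible because that minimum is a.s. positive, and it affects none of the other estimates. Adding these events to the exceptional ones, we get $\vr^n\ge(1-2^{-n-1})^2\vr^{n-1}$ on $[0,T]$ for all large $n$. Hence $\vr>0$.

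Second, from some stage on, the only velocity added on $[0,T]$ at stage $n$ is $c_n$, and only at times $t\le2/n$. So the velocities active in the whole sequence form a bounded set on $[0,T]$, and a finite set on $[T_1,T]$ for each $T_1>0$.

Third, for large $n$ and $t\le T$ with $\vartheta_n(t)=1$, we have $J[f^n]\le\ep_n$ and hence $J[g^{n+1}]\le C\ep_n$. By \eqref{pur},
\[
\|f^{n+1}(t)-f^n(t)\|\le C\sqrt{\ep_n}\le C2^{-n}.
\]
Thus $f^n\to f$ in $C([T_1,T];L^2(\TN;\ell^2(\mathcal V)))$ for every $T_1>0$, and under (B) also for $T_1=0$.

The limit satisfies $f_v\ge0$, $\sum_vf_v\le\vr$ and $\|f\|^2=\av{\vr^2}$. Therefore, at each such time, $f=\vr\mathbf 1_{\vu}$ a.e. for a $\mathcal V$-valued function $\vu$. Moreover,
\[
\sum_v|f^n_v-f_v|\le2|f^n_{\vu}-\vr|+|\vr^n-\vr| .
\]
Since the velocities are bounded, $\Y[f^n]\to\Y[f]$ and $\Sigma[f^n]\to\Sigma[f]$ in $C([T_1,T];L^2)$, and these sequences are bounded on $[0,T]\times\TN$. In particular, the integrands in the weak form of \eqref{B1}, \eqref{B2} converge in $L^2(0,T)$ a.s., so the stochastic integrals converge uniformly in probability.

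The limit is adapted, as the filtration is complete. It satisfies the identities of Definition \ref{D1}, including the energy identity in Case II, and it has property b) of Theorem \ref{T1}.

Under (A), $f^n(0)=f^0$ for all $n$. So the initial terms in these identities are $\vr_0$, $\vm_0$ and $E_0$, where $0\le E_0-E(\vr_0,\vm_0)\le\ep\vr_0$. We set $\vu(0)=\vu_0$. Weak continuity of $\vm$ at $t=0$ follows from the momentum equation and boundedness.

Under (B), the states $f^n(0)$ are deterministic and independent of $I$, have density $\vr_0$, and satisfy \eqref{supp}. Their limit is $\vr_0\mathbf 1_{\tilde\vu_0}$ with $\|\tilde\vu_0-\vu_0\|_{L^\infty}\le\ep$. The initial terms converge to $\vr_0$, $\vr_0\tilde\vu_0$ and $E(\vr_0,\vr_0\tilde\vu_0)$, and $\vu$ is strongly continuous up to $t=0$.

\subsection{Mutual singularity of the laws}

Let $\vu^I$ be the velocity associated with $I$. If $n\notin I$, then $c_n$ is never active, so a.s. $\vu^I\ne c_n$ a.e. On the other hand, a.s. for all large $n\in I$,
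\[
\av{f^I_{c_n}(1/n)}\ge\kappa_n-2\sum_{j\ge n}\ep_j\ge\tfrac23\kappa_n>0 .
\]
By continuity in time, $\vu^I=c_n$ on a subset of $(0,2/n)\times\TN$ of positive measure.

Suppose that $I\setminus I'$ is infinite, and let $T>0$. Consider the set of all $\vu\in L^2((0,T)\times\TN)$ such that $|\{\vu=c_n\}|>0$ for infinitely many $n\in I\setminus I'$. It is a Borel set, because $\vu\mapsto|\{\vu=c_n\}|$ is upper semicontinuous. It has probability one under the law of $\vu^I$ and probability zero under that of $\vu^{I'}$. It remains to let $I$ run through a continuum of infinite subsets of $\mathbb N$ with pairwise finite intersections. This completes the proof of Theorems \ref{T1} and \ref{T2}. \qed

\end{document}
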